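\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctf}{c^{\rm TF}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\title{On fermionic Hardy inequalities of non-critical order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant $\kappa_N$ in the Hardy inequality of order $s$ for $N$ fermions in $\R^d$. For every $s<d/2$ we prove the Thomas--Fermi asymptotics of $\kappa_N$, which Frank, Hoffmann-Ostenhof, Laptev and Solovej obtained for $s\le1$ and conjectured in general. For $s$ close to $d/2+1$ we show that $\kappa_N$ equals the two-particle constant for all $N$, and for $s$ slightly above $d/2$ we find $\lim_N\kappa_N$ to leading order.
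\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The sharp \emph{Hardy inequality} of order $0<s<n/2$ in $\R^n$ reads
\begin{equation}\label{herbst}
H_{n,s}\int_{\R^n}\frac{|f|^2}{|x|^{2s}}\,dx\le\|(-\Delta)^{s/2}f\|_{2}^2,
\qquad H_{n,s}:=2^{2s}\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2},
\end{equation}
and the constant is already optimal among radial functions \cite{He,Ya}. Its many-particle counterpart decides whether a system of mutually attracting fermions collapses. For $X=(x_1,\dots,x_N)\in(\R^d)^N$ and $\psi\in C_c^\infty(\R^{dN})$, put
$$
T:=\sum_{i=1}^N\|(-\Delta_{x_i})^{s/2}\psi\|_2^2,\qquad
V(X):=\sum_{i<j}\frac1{|x_i-x_j|^{2s}},\qquad
\langle F\rangle:=\int_{\R^{dN}}F|\psi|^2\,dX .
$$
Let $\kappa_N=\kappa_N(d,s)$ be the largest constant such that
\begin{equation*}
\kappa_N\langle V\rangle\le T\quad\mbox{for all $\psi$ which are antisymmetric in $x_1,\dots,x_N$}.
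\end{equation*}
We always assume $0<s<d/2+1$, since otherwise $\langle V\rangle$ can be infinite. Adding a distant particle of small kinetic energy shows that $\kappa_{N+1}\le\kappa_N$. We write $\kappa_\infty:=\lim_N\kappa_N$.

For $s=1$, this inequality was studied in \cite{HHLT}, where it is shown that $\kappa_N(1,1)=1/2$ for all $N$. In the subcritical case $s<d/2$, set $\gamma:=1+2s/d$ and
$$
\ctf_{d,s}:=\frac{(2\pi)^{2s}}{\gamma|B_1|^{2s/d}},\qquad
D(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|^{2s}}\,dx\,dy,\qquad
\tau_{d,s}:=\inf_{0\le\rho\in L^1\cap L^\gamma}\frac{\int\rho^\gamma\,\big(\int\rho\big)^{1-2s/d}}{D(\rho)},
$$
where $B_1$ is the unit ball of $\R^d$; the notation $\gamma$ and $\ctf_{d,s}$ will be used for all $s$. Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite[Theorem 1]{FHLS} proved that
\begin{equation}\label{TF}
\lim_{N\to\infty}N^{1-2s/d}\kappa_N=\tau_{d,s}\,\ctf_{d,s}
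\end{equation}
under the additional assumption $s\le1$. The case $d=3$, $s=1/2$ is the theorem of Lieb and Yau \cite{LY1} on the Chandrasekhar mass. In remark (c) after their theorem, the authors of \cite{FHLS} conjecture that the assumption $s\le 1$ can be dropped.

The cases $s\ge d/2$ were also left open in \cite{FHLS}. For $s=d/2$, Schulz \cite{Sc} (for $d=2$) and Visconti \cite{Vi} (for all $d$) recently proved that $(\ln N)\kappa_N\to2d\,\ctf_{d,d/2}/|\mS^{d-1}|$. In the supercritical case $s>d/2$, Visconti showed that $\kappa_\infty>0$ and left its value undetermined.

\medskip
This paper deals with the two non-critical cases. Our first result proves the conjecture on \eqref{TF}.

\begin{theorem}[Subcritical Hardy inequality]\label{thm-sub}
Let $d\ge1$ and $0<s<d/2$, and set $\sigma:=\min\{1,d-2s\}$. For every $0<\mu<\frac{\sigma}{d(1+\sigma)}$, we have
$$
N^{1-2s/d}\kappa_N=\tau_{d,s}\,\ctf_{d,s}+O(N^{-\mu})\quad\mbox{as }N\to\infty .
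$$
\end{theorem}

\begin{remark}\rm
For $s\le1$, the remainder in \cite{FHLS} has the exponent $s(d-2s)/d^2$. Theorem~\ref{thm-sub} improves it whenever $d\le3$. In the Chandrasekhar case $d=3$, $s=1/2$, and in the case $d=3$, $s=1$, the exponent $1/9$ is replaced by any number below $1/6$.
\end{remark}

Our second result describes $\kappa_\infty$ at both ends of the supercritical range.

\begin{theorem}[Supercritical Hardy inequality]\label{thm-super}
Let $d\ge1$. Then
\begin{enumerate}
\item[i)] there is $s_1=s_1(d)<d/2+1$ such that, if $s_1\le s<d/2+1$,
$$
\kappa_N=2^{2s+1}\frac{\Gamma(\frac{d+2+2s}4)^2}{\Gamma(\frac{d+2-2s}4)^2}\quad\mbox{for every }N\ge2;
$$
\item[ii)] we have
$$
\lim_{s\searrow d/2}\frac{\kappa_\infty(d,s)}{2s-d}=\frac{2\,\ctf_{d,d/2}}{|\mS^{d-1}|}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The constant in $i)$ is $2H_{d+2,s}$, and it equals $\kappa_2$ in the whole supercritical range. Hence the identity $\kappa_\infty=\kappa_2$ holds near $d/2+1$ and, by $ii)$, fails near $d/2$. To our knowledge, $\kappa_N$ was known for all $N$ only when $d=s=1$. Theorem~\ref{thm-super} answers the question of \cite{Vi} only in part: we do not determine $\kappa_\infty$ for intermediate $s$, and we do not compute $s_1$.
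\end{remark}

Let $\delta_{i,1}\le\dots\le\delta_{i,N-1}$ be the distances from $x_i$ to the other points, in increasing order. On the way we obtain

\begin{proposition}\label{pro-nn}
Let $d\ge1$, $0<s<d/2+1$, and $1\le k<N$. For antisymmetric $\psi$,
$$
\Big\langle\sum_{i=1}^N\delta_{i,k}^{-2s}\Big\rangle\le Ck^{-2s/d}\,T,
$$
where $C$ depends only on $d$ and $s$.
\end{proposition}

For $k=1$, $s<d/2$ and $s\le1$, this is the nearest neighbour inequality of \cite{FL,LY2}. Its extension to $1<s<d/2$ is suggested in \cite[Section 2.5]{FHLS}. For $s>d/2$, the case $k=1$ also follows from \cite{Vi}.

\medskip
Our starting point is the proof of Hardy's inequality by Nguyen and Squassina \cite{NS}. They apply a Poincar\'e inequality on each dyadic annulus and show that the weighted means on consecutive annuli satisfy a contractive recursion, with the local energy as error term. This needs neither an integration by parts nor a positivity property of the energy, which makes it suitable for $s>1$. We replace the annuli by dyadic neighbourhoods of the set $\{x_1=\dots=x_n\}$ and the means by polynomial projections. The contraction then comes from antisymmetry (Lemma~\ref{lem-tel}). For pairs, $n=2$, it degenerates as $s\to d/2+1$. For triples it does not, and it uses only the energy of balls containing three particles. The remaining energy is thus free to be spent on isolated pairs, and a second telescoping argument (Lemma~\ref{lem-cut}) lets us do so without any loss in the constant. This gives Theorem~\ref{thm-super}~$i)$. For the other assertions we use a semiclassical bound on dyadic cubes adapted to the configuration.

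Several other ingredients are borrowed. The description of Sobolev norms by polynomial oscillations is classical \cite{Do}. Local exclusion on stopping cubes goes back to \cite{DL,Fe}; see also \cite{LS,LNP}. Decomposing both energies over balls is an idea of Fefferman and de la Llave \cite{FL}. A dyadic form of their formula, with separate estimates for low and high occupation numbers, is the basis of \cite{Sc}. Random grids are used as in \cite{NTV}, and Lemma~\ref{lem-one} is proved by a perturbed Schur test in Fourier space, as in \cite{SSS,Fr}.

\medskip
Section~\ref{sec-nn} contains the dyadic estimates and the proof of Proposition~\ref{pro-nn}. Theorem~\ref{thm-sub} is proved in Section~\ref{sec-sub}, and Theorem~\ref{thm-super} in Section~\ref{sec-super}.

\section{Nearest neighbour inequalities}\label{sec-nn}

From now on $\psi$ is antisymmetric, the points $x_i$ are distinct, and $\ctf=\ctf_{d,s}$. Fix $0<\theta<1/d$ and an integer $m\ge s+1$ so large that
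\begin{equation}\label{choice-m}
\frac{\theta(d+2s-1)}{2m+2-2s}\le\frac1d-\theta .
\end{equation}
The constants in this section depend only on $d,s,\theta,m$. They remain bounded when $s$ varies in a compact subset of the range allowed in the statement at hand.

For a bounded set $A\subset\R^d$, let $\Pi_A$ be the orthogonal projection of $L^2(A)$ onto the polynomials of degree at most $m$, let $M\ge2$ be the dimension of that space of polynomials, and put
$$
\osc(f,A):=\|f-\Pi_Af\|_{L^2(A)}.
$$
If the sets $A_j\subset A$ are disjoint, then $\sum_j\osc(f,A_j)^2\le\osc(f,A)^2$. By Plancherel's theorem,
\begin{equation}\label{symbol}
\frac1{|B_1|r^d}\int_{\R^d}\osc(f,B(z,r))^2\,dz=\int_{\R^d}\omega(r|\xi|)|\hat f(\xi)|^2\,d\xi,
\qquad\omega(|\xi|):=\frac{\osc(e^{i\xi\cdot x},B_1)^2}{|B_1|}.
\end{equation}
The function $\omega$ is continuous and positive on $(0,\infty)$, tends to $1$ at infinity, and satisfies $\omega(t)\le Ct^{2m+2}$. Define $c_s^{-1}:=\int_0^\infty\omega(t)t^{-2s-1}dt$ and the measure $d\nu:=c_s|B_1|^{-1}r^{-d-2s-1}\,dz\,dr$ on the set of open balls $B=B(z,r)$. Then
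\begin{equation}\label{rep}
\|(-\Delta)^{s/2}f\|_2^2=\int\osc(f,B)^2\,d\nu(B).
\end{equation}
Write $\hat X_i:=(x_j)_{j\ne i}$, and let $\psi_i$ denote $\psi$ as a function of $x_i$ with $\hat X_i$ fixed. Set
$$
T_n:=\sum_{i=1}^N\int d\hat X_i\int_{\#(B\cap\hat X_i)\ge n-1}\osc(\psi_i,B)^2\,d\nu(B)\le T .
$$

A \emph{grid} is a nested sequence of tilings of $\R^d$ by half-open cubes of side $t2^j$, $j\in\Z$, such that every bounded set lies in one of the cubes. The side of $Q$ is denoted by $\ell_Q$. The balls with $z\in Q$ and $\sqrt d\,\ell_Q<r\le2\sqrt d\,\ell_Q$ contain $Q$ and have $\nu$-measure $c\,\ell_Q^{-2s}$. These families of balls are disjoint for distinct cubes of a grid. Hence
\begin{equation}\label{dyadic}
\sum_{i=1}^N\int d\hat X_i\sum_{\#(Q\cap\hat X_i)\ge n-1}\ell_Q^{-2s}\osc(\psi_i,Q)^2\le CT_n .
\end{equation}

We write $\E$ for the average over the following random grid. Choose $t\in[1,2)$ with law $dt/(t\ln2)$, rotate and translate the tiling of side $t$ uniformly, and choose each coarser tiling uniformly among the $2^d$ possibilities. Given $t$ and the rotation, every tiling is then uniformly translated, so that almost surely we obtain a grid.

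Given $X$ and a grid, let $n_Q$ be the number of points $x_i$ in $Q$. For $1\le k<N$, the maximal cubes $L$ with $n_L\le k$ form a partition $\cP_k=\cP_k(X)$ of $\R^d$. Put
$$
W_k:=\sum_{n_Q>k}\ell_Q^{-2s},\qquad S_k:=\sum_{L\in\cP_k}n_L^\gamma\,\ell_L^{-2s}.
$$
The condition $L\in\cP_k$ is not affected by moving points inside $L$. Therefore, for $I\subset\{1,\dots,N\}$,
\begin{equation}\label{cell}
\big\{X:\ L\in\cP_k(X)\mbox{ and }\{i:x_i\in L\}=I\big\}=L^I\times\Omega_{L,I}
\end{equation}
for some set $\Omega_{L,I}$ of positions of the remaining points.

\begin{lemma}\label{lem-count}
For $s>0$ and $1\le k<N$, we have
\begin{gather}
c\sum_{L\in\cP_k}\ell_L^{-2s}\le W_k\le C\sum_{L\in\cP_k,\ n_L>2^{-d}k}\ell_L^{-2s},\qquad W_k\le Ck^{-\gamma}S_k,\label{count1}\\
\sum_{i=1}^N\delta_{i,k}^{-2s}\le Ck\,\E W_k.\label{count2}
\end{gather}
If $s>d/2$, then also
\begin{equation}\label{count3}
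\sum_{n_Q>k}n_Q^2\,\ell_Q^{-2s}\le\frac1{(2s-d)\ln2}\sum_{L\in\cP_k}n_L^2\,\ell_L^{-2s}.
\end{equation}
\end{lemma}

\begin{proof}
Call $Q$ heavy if $n_Q>k$. Each $L\in\cP_k$ is a child of a heavy cube, which gives the first inequality. Each heavy cube contains a minimal heavy cube. By a geometric series, $W_k$ is thus at most $C$ times the sum over the minimal ones. Each of these has a child $L\in\cP_k$ with $n_L>2^{-d}k$, and \eqref{count1} follows.

Let $Q_i\ni x_i$ be the cube with $4d\,\delta_{i,k}\le\ell_{Q_i}<8d\,\delta_{i,k}$. With probability at least $1/2$, it contains the closed ball of radius $\delta_{i,k}$ about $x_i$ and is therefore heavy. A cube $Q$ is covered by $C$ sets of diameter $\ell_Q/(8d)$. If such a set contains a point $x_i$ with $Q_i=Q$, it contains at most $k$ points. So $Q=Q_i$ for at most $Ck$ indices, and \eqref{count2} follows.

For a heavy cube $Q$, the Cauchy--Schwarz inequality gives $n_Q^2\ell_Q^{-d}\le\sum_{L\in\cP_k,\,L\subset Q}n_L^2\ell_L^{-d}$. Multiply by $\ell_Q^{d-2s}$ and sum over $Q$. Since $\sum_{Q\supsetneq L}\ell_Q^{d-2s}=\ell_L^{d-2s}/(2^{2s-d}-1)$, we get \eqref{count3}.
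\end{proof}

The next lemma is our version of the recursion in \cite{NS}. A subscript $i$ indicates the variable on which an operator acts.

\begin{lemma}\label{lem-tel}
Let $n\in\{2,3\}$ and $0<2s<(n-1)d+2$. For a cube $L$ and an antisymmetric $u\in L^2(L^n)$,
$$
\sum_{Q\subset L}\ell_Q^{-2s}\|u\|_{L^2(Q^n)}^2\le C\ell_L^{-2s}\|u\|_{L^2(L^n)}^2+C\sum_{Q\subset L}\ell_Q^{-2s}\sum_{i=1}^n\|(1-\Pi_Q)_iu\|_{L^2(Q^n)}^2,
$$
where $Q$ runs over the dyadic subcubes of $L$.
\end{lemma}

\begin{proof}
Let $a_j^2$ and $e_j^2$ be the parts of the sums on the left and on the right which come from the cubes of side $2^{-j}\ell_L$. For such a cube $Q$, set $P:=\Pi_Q^{\otimes n}u$. In $L^2(Q^n)$ we have
$$
\|P\|\le\|u\|\quad\mbox{and}\quad\|u-P\|^2\le\sum_{i=1}^n\|(1-\Pi_Q)_iu\|^2 .
$$
The polynomial $P$ is antisymmetric and has bounded degree. In particular it vanishes where $x_1=x_2$. If $Q'\subset Q$ has side $2^{-l}\ell_Q$, the equivalence of norms on polynomials gives $|P|\le C2^{-l}|Q|^{-n/2}\|P\|$ on $(Q')^n$. The union of these sets $(Q')^n$ has measure $2^{-l(n-1)d}|Q|^n$. Hence
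$$
a_{j+l}\le C2^{-l((n-1)d+2-2s)/2}a_j+2^{ls}e_j,
$$
with $C$ independent of $l$. Fix $l$ so that the coefficient of $a_j$ is at most $1/2$. Then $a_{j+l}^2\le\frac12a_j^2+Ce_j^2$. Sum this over $0\le j\le J$, use $a_j\le2^{js}a_0$ for $j<l$, and let $J\to\infty$.
\end{proof}

\begin{lemma}\label{lem-cluster}
Let $n\in\{2,3\}$, $N\ge n$, and $0<2s<(n-1)d+2$. For every grid, $\langle W_{n-1}\rangle\le CT_n$.
\end{lemma}

\begin{proof}
Set $k:=2^dM$ and suppose first that $N>k$. By the Pauli principle, $\sum_{i\in I}(1-\Pi_L)_i\ge|I|-M$ on antisymmetric functions in $L^2(L^I)$. We use this on the sets \eqref{cell} with $|I|>M$, where $|I|\ge3$. By \eqref{count1} and \eqref{dyadic},
\begin{equation}\label{cluster1}
\langle W_k\rangle\le C\Big\langle\sum_{L\in\cP_k,\ n_L>M}\ell_L^{-2s}\Big\rangle\le CT_n .
\end{equation}
Every cube with $n\le n_Q\le k$ lies in a unique $L\in\cP_k$. On each set \eqref{cell}, apply Lemma~\ref{lem-tel} to every $n$-element subset of $I$, keeping the other variables fixed. There are at most $2^k$ such subsets. Integrating, summing over $L$ and $I$, and using \eqref{dyadic}, we find
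$$
\langle W_{n-1}-W_k\rangle\le C\Big\langle\sum_{L\in\cP_k}\ell_L^{-2s}\Big\rangle+CT_n .
$$
The claim follows from \eqref{count1} and \eqref{cluster1}. If $N\le k$, apply Lemma~\ref{lem-tel} instead to all cubes $L$ of one tiling and let $\ell_L\to\infty$.
\end{proof}

For cubes containing many points we need the semiclassical constant. Put
$$
t_L(f):=\int\osc(f,B\cap L)^2\,d\nu(B).
$$

\begin{lemma}\label{lem-weyl}
For $s>0$, $n\ge1$, a cube $L$, and an antisymmetric $u\in L^2(L^n)$,
$$
\sum_{i=1}^n\int_{L^{n-1}}t_L(u_i)\,d\hat X_i\ge\big(\ctf n^\gamma-Cn^{\gamma-\theta}\big)\ell_L^{-2s}\|u\|_2^2 .
$$
\end{lemma}

\begin{proof}
We may assume that $\ell_L=1$, $\|u\|_2=1$, and $n$ is large. Extend $f\in L^2(L)$ by zero. If $B$ does not meet $\partial L$, then $\osc(f,B\cap L)=\osc(f,B)$. Otherwise,
$$
\osc(f,B\cap L)^2=\|f\|_{L^2(B)}^2-\|\Pi_{B\cap L}f\|_2^2\ge\osc(f,B)^2-\|\Pi_{B\cap L}f\|_2^2 .
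$$
Let $0<r_0\le1$ and integrate over the balls with $r>r_0$. By \eqref{symbol},
\begin{equation}\label{weyl1}
t_L(f)\ge\int r_0^{-2s}\Phi(r_0|\xi|)|\hat f|^2\,d\xi-(f,Kf),\qquad
\Phi(t):=c_st^{2s}\int_t^\infty\omega(v)v^{-2s-1}\,dv,
\end{equation}
where $K$ is a nonnegative operator with
$$
\Tr K\le M\,\nu\{B:\ r>r_0,\ B\cap\partial L\ne\emptyset\}\le Cr_0^{1-d-2s}.
$$
We have $\Phi(t)\ge t^{2s}(1-Ct^{2m+2-2s})$, and the right side increases on some interval $[0,t_0]$. Moreover $\inf_{t\ge t_0}\Phi>0$. Thus, for small $\eta>0$,
$$
\Phi(t)\ge(1-C\eta^{2m+2-2s})\min\{t,\eta\}^{2s}\quad\mbox{for all }t>0 .
$$
Choose $p_F:=2\pi(n/|B_1|)^{1/d}$, $\eta:=n^{-\theta/(2m+2-2s)}$, and $r_0:=\eta/p_F$. The one-particle density matrix of $u$ lies between $0$ and $1$ and has trace $n$. Its momentum density $\varrho$ therefore satisfies $0\le\varrho\le(2\pi)^{-d}$ and $\int\varrho=n$. As in \cite{LiYau}, the bathtub principle gives
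$$
\int\min\{|\xi|,p_F\}^{2s}\varrho\,d\xi\ge(2\pi)^{-d}\int_{|\xi|<p_F}|\xi|^{2s}\,d\xi=\ctf n^\gamma .
$$
By \eqref{weyl1}, the energy in the statement is at least $(1-Cn^{-\theta})\ctf n^\gamma-C\eta^{1-d-2s}n^{\gamma-1/d}$. It remains to use \eqref{choice-m}.
\end{proof}

\begin{lemma}\label{lem-kin}
Let $0<s<d/2+1$. There is $k_0$ such that, for every grid,
\begin{align}
\ctf\langle S_k\rangle&\le(1+Ck^{-\theta})\,T&&\mbox{if }k_0\le k<N,\label{kin1}\\
\langle W_k\rangle&\le Ck^{-\gamma}\,T&&\mbox{if }1\le k<N.\label{kin2}
\end{align}
\end{lemma}

\begin{proof}
Fix $i$ and $\hat X_i$. A cube $L\ni x_i$ belongs to $\cP_k(X)$ exactly when it is maximal among the cubes containing at most $k-1$ points of $\hat X_i$. These maximal cubes are disjoint, so \eqref{rep} gives $\|(-\Delta)^{s/2}\psi_i\|_2^2\ge\sum_Lt_L(\psi_i)$. Integrate, sum over $i$, and group the terms according to the sets \eqref{cell}. Lemma~\ref{lem-weyl} yields
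$$
T\ge\Big\langle\sum_{L\in\cP_k}\big(\ctf n_L^\gamma-Cn_L^{\gamma-\theta}\big)_+\ell_L^{-2s}\Big\rangle .
$$
By \eqref{count1} and $n_L\le k$, the sum is at least $(\ctf-Ck^{-\theta})S_k$. This proves \eqref{kin1} and, by \eqref{count1} again, \eqref{kin2} for $k\ge k_0$. For $k<k_0$, use $W_k\le W_1$ and Lemma~\ref{lem-cluster} with $n=2$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{pro-nn}.} Combine \eqref{count2} and \eqref{kin2}, and note that $1-\gamma=-2s/d$. \qed

\section{The subcritical Hardy inequality}\label{sec-sub}

Our trial functions are Slater determinants of the following orbitals.

\begin{lemma}\label{lem-trial}
Let $s>0$ and $n\ge1$. There are orthonormal $\varphi_1,\dots,\varphi_n\in C_c^\infty((0,1)^d)$ with
$$
\sum_{j=1}^n\|(-\Delta)^{s/2}\varphi_j\|_2^2\le\ctf n^\gamma+Cn^{\gamma-\theta}.
$$
\end{lemma}

\begin{proof}
Let $b:=n^{-1/d}$. Take a real $\chi_1\in C_c^\infty((0,1+b))$ with $\sum_{j\in\Z}\chi_1(\cdot+j)^2=1$ and $\|\chi_1^{(l)}\|_{L^1}\le C_lb^{1-l}$ for $l\ge1$. Let $\chi$ be its $d$-fold tensor product. Since $|\hat\chi_1(t)|\le C_l(1+|t|)^{-1}(1+b|t|)^{-l}$,
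$$
\int|\xi||\hat\chi|^2\le C\ln(2/b),\qquad\int|\xi|^{2s}|\hat\chi|^2\le Cb^{1-2s}\quad\mbox{if }s>1/2 .
$$
Order $2\pi\Z^d\setminus\{0\}$ as $p_1,p_2,\dots$ by increasing length, so that $|p_j|=2\pi(j/|B_1|)^{1/d}+O(1)$. The functions $\chi(x)e^{ip_j\cdot x}$ are orthonormal. We have
$$
|p+\xi|^{2s}\le|p|^{2s}+C|p|^{2s-1}|\xi|+C\one_{\{s>1/2\}}|\xi|^{2s},
$$
so the first $n$ of them have total energy at most $\ctf n^\gamma+Cn^{\gamma-1/d}\ln(2n)$. Rescaling them to the unit cube multiplies the energy by $(1+b)^{2s}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-sub}.} Choose $\theta<1/d$ such that $\mu=\theta\sigma/(1+\sigma)$. For large $N$, let $k:=\lfloor N^{\sigma/(1+\sigma)}\rfloor$. Then
\begin{equation}\label{errors}
k^{-\theta}+(k/N)^{\sigma/d}\ln N\le CN^{-\mu}.
\end{equation}

\noindent$\bullet$ {\bf Step 1:} Lower bound for $\kappa_N$. Fix a grid. Let $L_i\in\cP_k$ be the cube containing $x_i$, let $\ell_i$ be its side, and put $\rho_X:=\sum_i|L_i|^{-1}\one_{L_i}$. Then $\int\rho_X=N$ and $\int\rho_X^\gamma=S_k$. Consequently,
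$$
\sum_{i<j}\big(|x_i-x_j|+\sqrt d(\ell_i+\ell_j)\big)^{-2s}\le D(\rho_X)\le\tau_{d,s}^{-1}N^{1-2s/d}S_k .
$$
Since $1-(1+v)^{-2s}\le C\min\{1,v\}$ for $v\ge0$, this gives
\begin{equation}\label{sub1}
V\le\tau_{d,s}^{-1}N^{1-2s/d}S_k+C\mathcal R,\qquad
\mathcal R:=\sum_{i\ne j}\frac1{|x_i-x_j|^{2s}}\min\Big\{1,\frac{\ell_i}{|x_i-x_j|}\Big\}.
\end{equation}
Assign to the ordered pair $(i,j)$ the cube $Q\ni x_i$ with $\ell_Q/2<|x_i-x_j|\le\ell_Q$. Let $n_Q^*$ be the maximum of $n_{Q'}$ over the $3^d$ cubes $Q'$ of the same side which touch or equal $Q$. These cubes cover the closed ball of radius $|x_i-x_j|$ about $x_i$. Write $\mathcal R=\mathcal R_1+\mathcal R_2$, according to whether $n_Q^*\le k$ or $n_Q^*>k$.

In the first case, $x_j$ is among the $3^dk$ nearest neighbours of $x_i$. By Proposition~\ref{pro-nn},
\begin{equation}\label{sub2}
\langle\mathcal R_1\rangle\le C\sum_{j\le3^dk}j^{-2s/d}\,T\le Ck^{1-2s/d}\,T .
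\end{equation}
In the second case, we claim that
$$
\sum_{x_i\in Q}\min\{1,\ell_i/\ell_Q\}\le k^{1/d}(n_Q^*)^{1-1/d}.
$$
This is clear if $n_Q\le k$. If $n_Q>k$, then $Q$ is a union of cubes $L\in\cP_k$, and H\"older's inequality gives
$$
\sum_{L\subset Q}n_L\frac{\ell_L}{\ell_Q}\le k^{1/d}\sum_{L\subset Q,\ n_L>0}n_L^{1-1/d}\Big(\frac{|L|}{|Q|}\Big)^{1/d}\le k^{1/d}n_Q^{1-1/d}.
$$
For given $i$ and $Q$ there are at most $3^dn_Q^*$ indices $j$, and a cube realizes the maximum $n^*_Q$ for at most $3^d$ cubes $Q$. Hence
$$
\mathcal R_2\le Ck^{1/d}\sum_{n_Q>k}n_Q^{2-1/d}\ell_Q^{-2s}\le Ck^{1/d}\sum_KK^{2-1/d}W_K,
$$
where $K$ runs over those of the numbers $k,2k,4k,\dots$ which are less than $N$. By \eqref{kin2},
\begin{equation}\label{sub3}
\langle\mathcal R_2\rangle\le Ck^{1/d}\sum_KK^{(d-2s-1)/d}\,T\le CN^{1-2s/d}(k/N)^{\sigma/d}(\ln N)\,T .
\end{equation}
The last expression also bounds the right side of \eqref{sub2}. From \eqref{kin1} and \eqref{errors}--\eqref{sub3}, we conclude that
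$$
\langle V\rangle\le\frac{N^{1-2s/d}}{\tau_{d,s}\ctf}\,(1+CN^{-\mu})\,T .
$$

\noindent$\bullet$ {\bf Step 2:} Upper bound for $\kappa_N$. Let $\rho\ge0$ be bounded and compactly supported, with $\int\rho=1$. Constants may now depend on $\rho$. Tile $\R^d$ by cubes of side $\ell:=(k/N)^{1/d}$. In each cube $Q$ place $N_Q:=\lfloor N\int_Q\rho\rfloor\le Ck$ rescaled orbitals from Lemma~\ref{lem-trial}, and let $\psi$ be the normalized Slater determinant of all of them. It has at most $N$ particles. By Jensen's inequality,
$$
T\le\sum_Q\big(\ctf N_Q^\gamma+CN_Q^{\gamma-\theta}\big)\ell^{-2s}\le N^\gamma\Big(\ctf\int\rho^\gamma+Ck^{-\theta}\Big).
$$
Where $\psi\ne0$, each $Q$ contains exactly $N_Q$ points. Choose $0\le\tilde\rho\le N\rho$ with $\int_Q\tilde\rho=N_Q$ for all $Q$. Then $\int(N\rho-\tilde\rho)\le C\ell^{-d}$. Since $\rho*|\cdot|^{-2s}$ is bounded, we have, where $\psi\ne0$,
$$
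V\ge\frac12\iint\frac{\tilde\rho(x)\tilde\rho(y)\,dx\,dy}{(|x-y|+2\sqrt d\,\ell)^{2s}}-N\ell^{-2s}
\ge N^2\Big(D(\rho)-C\ell^\sigma\ln\frac1\ell-\frac Ck\Big).
$$
By \eqref{errors} and the monotonicity of $\kappa_N$,
$$
N^{1-2s/d}\kappa_N\le\frac{\ctf\int\rho^\gamma}{D(\rho)}+CN^{-\mu}.
$$
By truncation, such functions $\rho$ approach the infimum $\tau_{d,s}$, which proves \eqref{TF}. For the remainder we use that, for every $0<s<d/2$, this infimum is attained by a bounded function with compact support \cite{CCH}, and we take that function as $\rho$. \qed

\section{The supercritical Hardy inequality}\label{sec-super}

In this section $d/2<s<d/2+1$. We take $\theta=1/(2d)$ and an integer $m$ which is admissible for all these $s$, and we set
$$
\eps:=d/2+1-s,\qquad\kappa_*:=2H_{d+2,s}\le C\eps^2 .
$$
We recall Bochner's formula \cite[Chapter IV]{SW}. If $Y$ is a homogeneous harmonic polynomial of degree $l$, the Fourier transform of $Y(x)g(|x|)$ in $\R^d$ is $(-i)^lY(\xi)\hat g(|\xi|)$, where $\hat g$ is the transform of the radial function $g$ in $\R^{d+2l}$. Odd functions involve only odd $l$, and $H_{n,s}$ increases with $n$. So by \eqref{herbst} the sharp Hardy constant for odd functions on $\R^d$ is $H_{d+2,s}$; see \cite{Ya}.

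An antisymmetric function $u(x,y)$ is odd in $x-y$ when $(x+y)/2$ is fixed. If $\xi$ and $p$ are dual to these two variables, the momenta of the particles are $p/2\pm\xi$. For every even convex function $\Theta$,
\begin{equation}\label{convex}
\Theta(p/2+\xi)+\Theta(p/2-\xi)\ge2\Theta(\xi),
\end{equation}
with equality at $p=0$. Taking $\Theta=|\cdot|^{2s}$, and testing with functions which vary slowly in $x+y$, one finds
\begin{equation}\label{kappa2}
\kappa_N\le\kappa_2=\kappa_* .
\end{equation}

In the next four lemmas $\eps\le1/4$ is small, and all constants depend only on $d$. We first show that low frequencies are almost irrelevant in the sharp inequality.

\begin{lemma}\label{lem-one}
For odd $f\in C_c^\infty(\R^d)$,
$$
H_{d+2,s}\int_{\R^d}\frac{|f|^2}{|x|^{2s}}\,dx\le\int_{\R^d}\big((|\xi|-1)_+^{2s}+C\eps\big)|\hat f|^2\,d\xi .
$$
\end{lemma}

\begin{proof}
By Bochner's formula, it suffices to prove the same inequality for radial functions $g$ on $\R^n$, where $n=d+2l$ and $l$ is odd. If $l\ge3$, then $H_{n,s}\ge H_{d+6,s}\ge c$. By \eqref{herbst}, the left side is then at most $C\eps^2\int|\xi|^{2s}|\hat g|^2$, which is enough for small $\eps$.

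Let $l=1$, so that $n=2s+2\eps$. In Fourier space, multiplication by $H_{n,s}|x|^{-2s}$ becomes convolution with $K:=A|\cdot|^{-2\eps}$ for some $A>0$. The Fourier transform of $|x|^{\eps-n}$ is $H_{n,s}^{-1/2}|\xi|^{-\eps}$. Using this twice, we see that $h(\xi):=|\xi|^{\eps-n}$ satisfies $K*h=|\xi|^{-\eps}$. For $0<\lambda\le1$, put
$$
\tilde h(\xi):=\frac{|\xi|^{-\eps}}{(|\xi|-1)_+^{2s}+\lambda}.
$$
By the Schur test, the left side is at most $\int(K*\tilde h)\tilde h^{-1}|\hat g|^2$. It is therefore enough to show that $K*\tilde h\le K*h$ when $\lambda$ is a large multiple of $\eps$. Distinguishing $|\xi|\le2$ and $|\xi|>2$, we find
$$
\tilde h-h\le C\lambda^{-1}q-h\one_{\{|\xi|<1\}},\qquad q(\xi):=|\xi|^{-\eps}(1+|\xi|)^{-2s-1}.
$$
The function $q$ decays at least like $|\xi|^{-n-3/4}$, and $\int_{|\xi|<1}h=|\mS^{n-1}|/\eps$. Hence
$$
K*q\le CA(1+|\xi|)^{-2\eps},\qquad K*\big(h\one_{\{|\xi|<1\}}\big)\ge\frac{|\mS^{n-1}|}{\eps}A(1+|\xi|)^{-2\eps},
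$$
and the claim follows.
\end{proof}

\begin{lemma}\label{lem-two}
For antisymmetric $u\in C_c^\infty(\R^{2d})$ and $r_0>0$,
$$
\kappa_*\iint\frac{|u|^2\,dx\,dy}{|x-y|^{2s}}\le2\iint\Big(1-\frac r{r_0}\Big)_+\osc(u(\cdot,y),B)^2\,d\nu(B)\,dy+C\eps\,r_0^{-2s}\|u\|_2^2 .
$$
\end{lemma}

\begin{proof}
By scaling, let $r_0=1$. The number $\Lambda:=c_s\int_0^\infty\omega(t)t^{-2s}dt$ is bounded, and
$$
c_s\int_0^\infty(1-r)_+\,\omega(r|\xi|)\,r^{-2s-1}dr\ge\big(|\xi|^{2s}-\Lambda|\xi|^{2s-1}\big)_+\ge(|\xi|-\Lambda)_+^{2s}=:\Theta(\xi).
$$
By \eqref{symbol} and antisymmetry, the first term on the right is at least $\iint(\Theta(\xi_1)+\Theta(\xi_2))|\hat u|^2$. Now use \eqref{convex} and apply Lemma~\ref{lem-one}, rescaled by $\Lambda$, in the variable $x-y$.
\end{proof}

The error made in localizing Lemma~\ref{lem-two} is estimated by telescoping.

\begin{lemma}\label{lem-cut}
Let $z\in\R^d$ and $\lambda>0$, and write $B^r:=B(z,r)$. Assume that $|\nabla^jG|\le C\lambda^{-j}$ for $0\le j\le m+1$. For $f\in L^2(B^\lambda)$,
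$$
\int_0^\lambda\frac\lambda r\,\osc(G\,\Pi_{B^r}f,B^r)^2\frac{dr}{r^{d+2s+1}}
\le C\int_0^\lambda\frac r\lambda\,\osc(f,B^r)^2\frac{dr}{r^{d+2s+1}}+\frac{C}{\lambda^{d+2s}}\|f\|_{L^2(B^\lambda)}^2 .
$$
\end{lemma}

\begin{proof}
We may take $\lambda=1$. Let $P$ be a polynomial of degree at most $m$, and let $r\le t\le1$. In $\nabla^{m+1}(GP)$ at most $m$ derivatives fall on $P$. So Taylor's formula gives
\begin{equation}\label{cut1}
r^{-d/2}\osc(GP,B^r)\le Cr^{m+1}t^{-m-d/2}\|P\|_{L^2(B^t)}.
\end{equation}
Let $J$ satisfy $1/2<2^Jr\le1$, and put $P_j:=\Pi_{B^{2^jr}}f$. Then
$$
P_0=P_J+\sum_{j=1}^J(P_{j-1}-P_j),\qquad\|P_{j-1}-P_j\|_{L^2(B^{2^{j-1}r})}\le\osc(f,B^{2^jr}).
$$
Set $o(t):=t^{-d/2}\osc(f,B^t)$ for $t\le1$ and $o(t):=0$ for $t>1$. By \eqref{cut1},
$$
r^{-d/2}\osc(GP_0,B^r)\le Cr\sum_{j\ge1}2^{-jm}o(2^jr)+Cr^{m+1}\|f\|_{L^2(B^1)}.
$$
Take norms in $L^2((0,1),r^{-2s-2}dr)$. The norm of $r\,o(2^jr)$ is $2^{j(s-1/2)}\big(\int_0^1o(t)^2t^{-2s}dt\big)^{1/2}$. Since $m\ge s+1$, the series converges and $r^{m+1}$ has finite norm.
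\end{proof}

\begin{lemma}\label{lem-pair}
Let $Y\subset\R^d$ be finite and nonempty, let $\delta(x):={\rm dist}(x,Y)$, and let
$$
\cA:=\big\{(B(z,r),y):\ r<\delta(z),\ |y-z|<\delta(z)\big\}.
$$
There is $\eta_0=\eta_0(d)\in(0,1)$ such that, for $0<\eta\le\eta_0$ and antisymmetric $u\in C_c^\infty(\R^{2d})$,
$$
\kappa_*\iint_{|x-y|\le\frac{\delta(x)}{200}}\frac{|u|^2}{|x-y|^{2s}}
\le2\int_\cA\osc(u(\cdot,y),B)^2\,d\nu\,dy+C\big(\eta+\eps\eta^{-2s}\big)\iint_{|x-y|<\delta(x)}\frac{|u|^2}{\delta(x)^{2s}} .
$$
\end{lemma}

\begin{proof}
Take a Whitney partition of unity $\sum_a\chi_a^2=1$ on $\R^d\setminus Y$. Thus $\chi_a\in C_c^\infty(B(z_a,\lambda_a))$ with $\lambda_a=\delta(z_a)/100$ and $|\nabla^j\chi_a|\le C_j\lambda_a^{-j}$, and the balls $B(z_a,4\lambda_a)$ have bounded overlap. Let $\zeta\in C_c^\infty(B(0,2))$ be even, with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put
$$
G_a(x,y):=\chi_a\Big(\frac{x+y}2\Big)\,\zeta\Big(\frac{x-y}{\lambda_a}\Big).
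$$
The function $G_a$ is symmetric and supported in $B(z_a,2\lambda_a)^2$. Moreover $\sum_aG_a^2\le1$, with equality if $0<|x-y|\le\delta(x)/200$. Denote the last integral in the statement by $U$. Since $96\lambda_a\le\delta\le104\lambda_a$ on $B(z_a,4\lambda_a)$,
\begin{equation}\label{pair1}
\sum_a\lambda_a^{-2s}\iint_{B(z_a,4\lambda_a)^2}|u|^2\le CU .
\end{equation}

Apply Lemma~\ref{lem-two} to $G_au$ with $r_0=\eta\lambda_a$. Only the pairs $(B,y)$ in
$$
\cA_a:=\big\{r\le\lambda_a,\ |z-z_a|<3\lambda_a,\ |y-z_a|<2\lambda_a\big\}\subset\cA
$$
contribute. For fixed $(B,y)$, with all projections taken in $x$, we have $\osc(G_au,B)\le E_a+F_a$, where
$$
E_a:=\|G_a(u-\Pi_Bu)\|_{L^2(B)},\qquad F_a:=\osc(G_a\Pi_Bu,B).
$$
Note that $\sum_aE_a^2\le\osc(u,B)^2$. If $w:=r/(\eta\lambda_a)\le1$, then on $\cA_a$
$$
(1-w)(E_a+F_a)^2\le\Big(1-\frac w2\Big)E_a^2+\frac2wF_a^2\le\Big(1-\frac r{\delta(z)}\Big)E_a^2+2\eta\,\frac{\lambda_a}rF_a^2 .
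$$
We sum over $a$ and use \eqref{pair1}. The left side of the asserted inequality is then at most
\begin{equation}\label{pair2}
2\int_\cA\Big(1-\frac r{\delta(z)}\Big)\osc(u,B)^2\,d\nu\,dy+4\eta\sum_a\int_{\cA_a}\frac{\lambda_a}rF_a^2\,d\nu\,dy+C\eps\eta^{-2s}U .
\end{equation}
Next apply Lemma~\ref{lem-cut} with $\lambda=\lambda_a$ and integrate in $z$ and $y$. The sets $\cA_a$ have bounded overlap, and $\delta(z)\le103\lambda_a$ on $\cA_a$. Together with \eqref{pair1}, this gives
$$
\sum_a\int_{\cA_a}\frac{\lambda_a}rF_a^2\,d\nu\,dy\le C\int_\cA\frac r{\delta(z)}\osc(u,B)^2\,d\nu\,dy+CU .
$$
We insert this in \eqref{pair2} and choose $\eta_0$ so that $4C\eta_0\le2$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-super}.}

\smallskip
\noindent$\bullet$ {\bf Step 1:} Proof of $i)$. By \eqref{kappa2}, we have to show that $\kappa_*\langle V\rangle\le T$ for $N\ge3$. Set
$$
V':=\sum_{i=1}^N\sum_{k=2}^{N-1}\delta_{i,k}^{-2s}.
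$$
By \eqref{count2}, and then by \eqref{count3} and \eqref{count1} with $k=2$,
$$
V'\le C\,\E\sum_{k\ge2}kW_k\le C\,\E\sum_{n_Q>2}n_Q^2\ell_Q^{-2s}\le C\,\E W_2 .
$$
Lemma~\ref{lem-cluster} with $n=3$ holds for $s<d+1$, so its constant stays bounded as $\eps\to0$. Hence
\begin{equation}\label{super1}
\langle V'\rangle\le CT_3,
\end{equation}
with $C$ depending only on $d$.

For each ordered pair $i\ne j$, apply Lemma~\ref{lem-pair} to $\psi$ as a function of $(x,y)=(x_i,x_j)$, with $Y$ the set of the other $N-2$ points. Integrate over these points and sum over $(i,j)$.

Given $i$, $\hat X_i$ and $B$, the condition $(B,x_j)\in\cA$ forces $x_j$ to be the unique point of $\hat X_i$ closest to the centre of $B$. So it holds for at most one $j$. If it holds, then $B$ contains at most one point of $\hat X_i$. By \eqref{rep}, the integrals over $\cA$ therefore add up to at most $T-T_3$. Similarly, $|x_i-x_j|<\delta(x_i)$ means that $x_j$ is the unique nearest neighbour of $x_i$, and then $\delta(x_i)=\delta_{i,2}$. After division by $2$, we obtain
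$$
\frac{\kappa_*}2\Big\langle\sum_i\delta_{i,1}^{-2s}\,\one_{\{\delta_{i,1}\le\delta_{i,2}/200\}}\Big\rangle\le T-T_3+C\big(\eta+\eps\eta^{-2s}\big)\langle V'\rangle .
$$
Now $V=\frac12\sum_i\delta_{i,1}^{-2s}+\frac12V'$, and the terms with $\delta_{i,1}>\delta_{i,2}/200$ contribute at most $CV'$. Using $\kappa_*\le C\eps^2$ and \eqref{super1}, we arrive at
$$
\kappa_*\langle V\rangle\le T-T_3+C\big(\eta+\eps\eta^{-d-2}+\eps^2\big)T_3 .
$$
The right side is at most $T$ if we choose first $\eta$ and then $\eps$ small, depending only on $d$.

\medskip
\noindent$\bullet$ {\bf Step 2:} Proof of $ii)$. Let $\beta:=2s-d\in(0,1]$. Two points $x,y$ lie in the same cube of a uniformly rotated and translated tiling of side $\ell$ with probability $g(|x-y|/\ell)$, where $g(v)$ is the mean of $\prod_{a=1}^d(1-v|e_a|)_+$ over $e\in\mS^{d-1}$. Put $b_s:=\int_0^\infty g(v)v^{2s-1}dv$. This is continuous in $s$, and $b_{d/2}=1/|\mS^{d-1}|$ because $\int_{\R^d}g(|x|)\,dx=1$. We have
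$$
\E\sum_Q\ell_Q^{-2s}\one_Q(x)\one_Q(y)=\frac1{\ln2}\int_0^\infty g\Big(\frac{|x-y|}\ell\Big)\frac{d\ell}{\ell^{2s+1}}=\frac{b_s}{\ln2}\,|x-y|^{-2s},
$$
and therefore
\begin{equation}\label{FdL}
V=\frac{\ln2}{2b_s}\,\E\sum_Qn_Q(n_Q-1)\ell_Q^{-2s}.
\end{equation}

Let $k_0\le k<N$. By \eqref{count3} and $\gamma\ge2$, the sum in \eqref{FdL} is at most $S_k/(\beta\ln2)+k^2W_1$. The constants of Lemma~\ref{lem-kin} are uniform for $0<\beta\le1$. Letting $N\to\infty$, we get
\begin{equation}\label{super2}
\frac\beta{\kappa_\infty}\le\frac{1+Ck^{-\theta}}{2b_s\ctf}+C\beta k^2 .
\end{equation}

For the converse, let $\psi$ be the Slater determinant of $N$ orbitals from Lemma~\ref{lem-trial}. At most $(1+2\sqrt d\,\ell)^d\ell^{-d}$ cubes of a tiling of side $\ell$ meet the unit cube. So, where $\psi\ne0$, the Cauchy--Schwarz inequality and \eqref{FdL} give
$$
V\ge\frac1{2b_s}\int_{N^{-1/d}}^\infty\Big(\frac{N^2\ell^d}{(1+2\sqrt d\,\ell)^d}-N\Big)\frac{d\ell}{\ell^{2s+1}}
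=\frac{N^\gamma}{2b_s}\Big(\frac1\beta-\frac1{2s}+o(1)\Big)
$$
as $N\to\infty$ with $s$ fixed. Since $T\le(\ctf+o(1))N^\gamma$, it follows that
\begin{equation}\label{super3}
\frac\beta{\kappa_\infty}\ge\frac1{2b_s\ctf}\Big(1-\frac\beta{2s}\Big).
\end{equation}
Assertion $ii)$ follows from \eqref{super2} and \eqref{super3} by letting first $\beta\to0$ and then $k\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{CCH} V. Calvez, J. A. Carrillo, F. Hoffmann, \emph{Equilibria of homogeneous functionals in the fair-competition regime}, Nonlinear Anal. 159 (2017), 85--128.

\bibitem{Do} J. R. Dorronsoro, \emph{Mean oscillation and Besov spaces}, Canad. Math. Bull. 28 (1985), 474--480.

\bibitem{DL} F. J. Dyson, A. Lenard, \emph{Stability of matter. I}, J. Math. Phys. 8 (1967), 423--434.

\bibitem{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983), 129--206.

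\bibitem{FL} C. Fefferman, R. de la Llave, \emph{Relativistic stability of matter. I}, Rev. Mat. Iberoamericana 2 (1986), 119--213.

\bibitem{Fr} R. L. Frank, \emph{A simple proof of Hardy--Lieb--Thirring inequalities}, Comm. Math. Phys. 290 (2009), 789--800.

\bibitem{FHLS} R. L. Frank, T. Hoffmann-Ostenhof, A. Laptev, J. P. Solovej, \emph{Hardy inequalities for large fermionic systems}, J. Spectr. Theory 14 (2024), 805--835; arXiv:2403.12640.

\bibitem{He} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977), 285--294.

\bibitem{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, J. Tidblom, \emph{Many-particle Hardy inequalities}, J. Lond. Math. Soc. 77 (2008), 99--114.

\bibitem{LiYau} P. Li, S.-T. Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. 88 (1983), 309--318.

\bibitem{LY1} E. H. Lieb, H.-T. Yau, \emph{The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics}, Comm. Math. Phys. 112 (1987), 147--174.

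\bibitem{LY2} E. H. Lieb, H.-T. Yau, \emph{The stability and instability of relativistic matter}, Comm. Math. Phys. 118 (1988), 177--213.

\bibitem{LNP} D. Lundholm, P. T. Nam, F. Portmann, \emph{Fractional Hardy--Lieb--Thirring and related inequalities for interacting systems}, Arch. Ration. Mech. Anal. 219 (2016), 1343--1382.

\bibitem{LS} D. Lundholm, J. P. Solovej, \emph{Hardy and Lieb--Thirring inequalities for anyons}, Comm. Math. Phys. 322 (2013), 883--908.

\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem{NS} H.-M. Nguyen, M. Squassina, \emph{On Hardy and Caffarelli--Kohn--Nirenberg inequalities}, J. Anal. Math. 139 (2019), 773--797.

\bibitem{Sc} M. R. Schulz, \emph{Sharp constant in 2D critical fermionic Hardy inequality}, arXiv:2611.34845 (2026).

\bibitem{SSS} J. P. Solovej, T. \O. S\o rensen, W. L. Spitzer, \emph{Relativistic Scott correction for atoms and molecules}, Comm. Pure Appl. Math. 63 (2010), 39--118.

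\bibitem{SW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Vi} F. L. A. Visconti, \emph{Critical fermionic Hardy inequalities}, arXiv:2612.15229 (2026).

\bibitem{Ya} D. Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. 168 (1999), 121--144.

\end{thebibliography}

\end{document}
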